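\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,braket,fullpage}

\title{Hyperoctahedral Hall--Littlewood Polynomials from \\ Bosonic Lattice Models in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\vac}{\bra{\varnothing}}
\newcommand{\ZB}{\mathcal{Z}(\mathcal{B}_\lambda)}

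\begin{document}

\begin{abstract}
Brubaker, Grodzicki and Schultz showed that a bosonic lattice model with u-turn bends produces the zonal spherical function in type $C$ in rank at most $3$, and that solvable, monomial bend weights cannot do so in higher rank. We remove all hypotheses on the bend weights and determine, in every rank, which averages over the hyperoctahedral group occur as partition functions. We then show that changing one Boltzmann weight in one column gives a solvable model for the zonal spherical function in every rank, with no added columns. Without such a change, the bends need $r^{1-o(1)}$ internal states in rank $r$.
\end{abstract}

\maketitle

\section{Introduction}

Many families of symmetric functions are partition functions of lattice models, and their symmetries can then be traced to the Yang--Baxter equation. This paper concerns bosonic models attached to the trigonometric six-vertex $R$-matrix, on lattices with a reflecting boundary. We ask which special functions for the hyperoctahedral group they can produce.

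Let $\Lambda_r$ be the set of partitions $\lambda=(\lambda_1\geq\cdots\geq\lambda_r\geq 0)$, and write $\bar x=x^{-1}$. The model $\mathcal{B}_\lambda$ has columns $0,1,2,\ldots$ from left to right, and $2r$ rows with spectral parameters $x_1,\bar x_1,\ldots,x_r,\bar x_r$ from top to bottom. A bend joins the rows $x_j$ and $\bar x_j$ on the left. A state consists of $r$ paths which enter from below in the columns $\lambda_i$, travel up and to the left, and stop at the bends. Paths may share vertical edges but not horizontal ones.

The \emph{standard} weight of a tetravalent vertex in a row with parameter $z$ is $z$ if its left edge is occupied, $1-q^m$ if its right edge is occupied and its left edge is not, and $1$ otherwise. Here $m$ is the number of paths on its top edge. The $j$-th bend has weight $A_j$, $B_j$, $C_j$ or $D_j$ according as neither of its edges, only the lower, only the upper, or both are occupied. The partition function $\ZB$ is the sum over states of the product of all weights.

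We work over an algebraically closed field $\Bbbk$ of characteristic zero, and $q\in\Bbbk^\times$ is not a root of unity. The hyperoctahedral group $W$ permutes and inverts the indeterminates $\bx=(x_1,\ldots,x_r)$, with fixed field $\K=\Bbbk(\bx)^W$. The functions we wish to represent are the averages
\[
\Sigma_\lambda(c)=\sum_{w\in W}w\bigl(c\,\bx^\lambda\bigr),\qquad c\in\Bbbk(\bx)^\times .
\]
For a Laurent polynomial $f\in\K[y,\bar y]$, put
\[
c_f=\Delta\prod_{i=1}^r f(x_i),\qquad
\Delta=\prod_{i}\frac{1}{1-\bar x_i^{2}}\prod_{i<j}\phi(x_i,x_j)\,\phi(x_i,\bar x_j),\qquad
\phi(y,z)=\frac{y-qz}{y-z}.
\]
Let $m_k$ be the multiplicity of $k$ in $\lambda$. Set $(a;q)_m=\prod_{l=0}^{m-1}(1-aq^l)$, $[m]!=(q;q)_m/(1-q)^m$ and $[\lambda]!=\prod_{k\geq0}[m_k]!$. Macdonald's Hall--Littlewood polynomials of type $BC$ \cite{Mac} are
\begin{equation}\label{eq:HL}
P_\lambda(\bx;q;a,b)=\frac{\Sigma_\lambda(c_f)}{(ab;q)_{m_0}\,[\lambda]!},\qquad f=(1-a\bar y)(1-b\bar y).
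\end{equation}
They are polynomial in $a$ and $b$. Up to normalization, the zonal spherical function in type $C$ is the case $a=-b=\sqrt q$, where $f=1-q\bar y^2$. Type $B$ is the case $(a,b)=(q,-1)$.

In type $A$, the standard weights give the Hall--Littlewood polynomials \cite{Tsi}, and higher spin weights give rational deformations of them \cite{BP}. In types $B$ and $C$, Wheeler and Zinn-Justin \cite{WZJ} obtained \eqref{eq:HL} by placing two ``bonus'' columns beside the bends, which can be dropped when $a=b=0$. Van Diejen and Emsiz \cite{vDE17} obtained the case $b=0$ without bonus columns, using Cherednik's diagonal solution of the reflection equation \cite{Che}.

Brubaker, Grodzicki and Schultz \cite{BGS} asked which functions arise from solvable models with the six-vertex $R$-matrix and no bonus columns, and in particular whether the zonal spherical function does. For the standard weights, they found bend weights giving the type $C$ function when $r\leq3$. They also proved that none exist when $r\geq4$, assuming that the weights of each bend are monomials in its own spectral parameter and satisfy the ``fish'' and ``caduceus'' relations in a uniform regime. They left open whether solutions exist outside these assumptions. We impose no assumptions on the bends, and we allow any average as the target.

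\begin{definition*}
A function $c\in\Bbbk(\bx)^\times$ is {\bf realizable} if there are bend weights $A_j,B_j,C_j,D_j$ in some field $\F\supseteq\Bbbk(\bx)$, and constants $n_\lambda\in\Bbbk^\times$, such that the model with standard tetravalent weights has $\ZB=n_\lambda\Sigma_\lambda(c)$ for all $\lambda\in\Lambda_r$.
\end{definition*}

\begin{maintheorem}
A function $c\in\Bbbk(\bx)^\times$ is realizable if and only if $c=\nu c_f$ with $\nu\in\K$ and $f\in\K[y,\bar y]$ as follows:
\begin{itemize}
\item In rank $r\leq2$, $f$ is arbitrary.
\item In rank $r=3$, $f$ is $1-q\bar y^2$, or $y-q\bar y$, or $u+v\bar y$ with $u,v\in\K$.
\item In rank $r\geq4$, $f=u+v\bar y$ with $u,v\in\K$.
\end{itemize}
These conditions remain necessary if $\ZB=n_\lambda\Sigma_\lambda(c)$ is required only for $\lambda\in\mu+\Lambda_r$, for some $\mu\in\Lambda_r$.
\end{maintheorem}

The two exceptional functions in rank three are the ones found in \cite{BGS}, and $u+v\bar y$ is the family of \cite{vDE17}. For $r\geq3$, the new assertion is that there are no others.

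\begin{corollary}\label{cor:ab}
Let $a,b\in\Bbbk$ with $ab\notin\{1,q^{-1},q^{-2},\ldots\}$. With standard tetravalent weights, some choice of bend weights gives $P_\lambda(\bx;q;a,b)$ for all $\lambda$, up to nonzero constants, if and only if $ab=0$, or $r\leq2$, or $r=3$ and $\{a,b\}=\{\pm\sqrt q\}$. In particular, the zonal spherical function occurs exactly for $r\leq3$ in type $C$, and exactly for $r\leq2$ in type $B$.
\end{corollary}

The question of \cite{BGS} nevertheless has a positive answer in every rank, because the $R$-matrix does not determine the tetravalent weights. It is enough to change one of them in one column.

\begin{theorem}\label{thm:allrank}
Let $a,b\in\Bbbk$. In column $0$ only, give a vertex with both horizontal edges occupied the weight $z-bq^m$ instead of $z$. Give the bends the weights
\[
A_j=D_j=0,\qquad B_j=\frac{ax_j-q}{x_j-q\bar x_j},\qquad C_j=\frac{1-a\bar x_j}{x_j-q\bar x_j}.
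\]
This model satisfies the Yang--Baxter equation with the same $R$-matrix as the standard model, as well as the fish and caduceus relations. For every $r$ and every $\lambda\in\Lambda_r$,
\[
\ZB=P_\lambda(\bx;q;a,b).
\]
\end{theorem}

Deformations of the $q$-boson algebra at a boundary site appear in the Hamiltonians of \cite{vDE13,vDEZ}, and higher spin weights were combined with a reflecting boundary in \cite{Sin}. Our proof also uses Venkateswaran's observation \cite{Ven} that the factors attached to zero parts of $\lambda$ may be altered at the cost of a constant. With one extra column, the same method gives the four-parameter hyperoctahedral Hall--Littlewood polynomials (Theorem~\ref{thm:four}), for which a lattice model was sought in \cite{WZJ}.

Alternatively, one may keep the standard weights and let each bend pass information to the next. A boundary with $d$ \emph{internal states} consists of $d\times d$ matrices $A_j,B_j,C_j,D_j$, a row vector $\ell$ and a column vector $\ell'$, all over $\F$. The bends of a state contribute $\ell M_1\cdots M_r\ell'$, where $M_j$ is the matrix selected at the $j$-th bend. Ordinary bends have $d=1$.

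\begin{theorem}\label{thm:states}
With standard tetravalent weights, a boundary that gives the zonal spherical function in type $C$ for all $\lambda\in\Lambda_r$, up to nonzero constants, has
\[
d\geq\frac{r}{6\lceil\log_2r\rceil+6}
\]
internal states. If the matrices $C_j$ are invertible, then $d>r/8$. There is such a boundary with invertible $C_j$ and $d=\lfloor r/2\rfloor+1$.
\end{theorem}

Section~\ref{sec:A} recalls what we need from type $A$. Section~\ref{sec:B} measures how far a product of bends is from an average over $W$. Section~\ref{sec:methods} shows that the target determines the left boundary, which turns realizability into explicit equations. These are solved in Sections~\ref{sec:low} and~\ref{sec:high}. Theorems~\ref{thm:allrank} and~\ref{thm:states} are proved in Sections~\ref{sec:solvable} and~\ref{sec:states}.

The Main Theorem classifies the partition functions that are averages $\Sigma_\lambda(c)$, and we do not describe the others. We also do not know whether the logarithm in Theorem~\ref{thm:states} can be removed when the $C_j$ are singular.

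\section{Bosonic Columns and Models of Type $A$}\label{sec:A}

A tetravalent vertex has left and right labels $i,j\in\{0,1\}$, top label $m\geq0$, and bottom label $m+i-j$. Each column is assigned a \emph{type} $(\alpha,\alpha',\beta,\beta')\in\Bbbk^4$, which fixes its weights as in Figure~\ref{fig:weights}. The standard type is $(1,0,1,0)$, and all but finitely many columns will be standard.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(i,j)$ & $(0,0)$ & $(1,1)$ & $(0,1)$ & $(1,0)$\\ \hline
weight & $\alpha+\alpha'zq^m$ & $\beta z+\beta'q^m$ & $1-q^m$ & $z(\alpha\beta-\alpha'\beta'q^m)$\\ \hline
\end{tabular}
\caption{Weights in a row with spectral parameter $z$.}\label{fig:weights}
\end{figure}

These are the higher spin six-vertex weights of \cite{BP} in another normalization. Stack two vertices of one column, with parameter $z$ above $y$, and fix the outer vertical labels. Let $L(z,y)$ be the resulting matrix of weights, with rows indexed by the left labels and columns by the right labels, in the order $(\text{upper},\text{lower})=00,01,10,11$. The following well-known identity can be checked entry by entry.

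\begin{proposition}[Yang--Baxter equation]\label{prop:YBE}
For every type, $R(z,y)L(y,z)=L(z,y)R(z,y)$, where
\[
R(z,y)=\frac1{y-qz}\begin{pmatrix}y-qz&0&0&0\\0&(1-q)y&y-z&0\\0&q(y-z)&(1-q)z&0\\0&0&0&y-qz\end{pmatrix}.
\]
\end{proposition}

This is the $R$-matrix of \cite{BGS}. Let $\bra\mu T_i(z)\ket\lambda$ be the weight of a single row with top boundary $\mu$, bottom boundary $\lambda$, left label $i$, and no path far to the right. Moving $R$ through two rows (the ``train argument'') gives
\begin{equation}\label{eq:train}
T_i(z)T_j(y)=\sum_{k,l}R(z,y)_{ij,kl}\,T_k(y)T_l(z).
\end{equation}
Thus the operators $T_0(z)$ commute, the operators $T_1(z)$ commute, and
\begin{equation}\label{eq:exchange}
T_1(y)T_0(z)=\phi(y,z)\,T_0(z)T_1(y)+\chi(y,z)\,T_0(y)T_1(z),\qquad \chi(y,z)=\frac{(1-q)y}{z-y}.
\end{equation}
The empty top boundary satisfies $\vac T_0(z)=\omega(z)\vac$, where $\omega(z)=\prod_k(\alpha_k+\alpha_k'z)$ is a product over columns. For $S=\{y_1,\ldots,y_n\}$ we put $\bra S=\bra{y_1,\ldots,y_n}=\vac T_1(y_1)\cdots T_1(y_n)$.

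\begin{theorem}[Borodin--Petrov \cite{BP}, Thm.~4.14]\label{thm:BP}
Let $\lambda\in\Lambda_n$ and $\Gamma_\lambda=\prod_k\prod_{l=0}^{m_k-1}(\alpha_k\beta_k-\alpha'_k\beta'_kq^l)$. Then
\[
\braket{y_1,\ldots,y_n|\lambda}=\frac{\Gamma_\lambda}{[\lambda]!}\sum_{\sigma\in S_n}\sigma\Biggl(\prod_{i<j}\phi(y_i,y_j)\prod_{i}\Bigl[y_i\prod_{k<\lambda_i}(\beta_ky_i+\beta_k')\prod_{k>\lambda_i}(\alpha_k+\alpha'_ky_i)\Bigr]\Biggr).
\]
\end{theorem}

To match this with \cite{BP}, take types of the form $(1,-s\xi,\xi,-s)$, divide the weights by $1-s\xi z$, and reflect the lattice from top to bottom. Our vertex $(1,0)$ with top label $m$ then has the extra factor $\xi z(1-s^2q^m)/(1-q^{m+1})$, and our vertex $(0,1)$ with top label $m+1$ has its inverse. These factors telescope to $y_1\cdots y_n\Gamma_\lambda/\prod_k(q;q)_{m_k}$. Rescaling $(\alpha,\alpha')$ or $(\beta,\beta')$ multiplies both sides of the theorem by the same monomial. So the formula holds for generic types, and hence for all types.

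We also need the usual formula of the algebraic Bethe ansatz.

\begin{lemma}\label{le:T0}
We have
\[
\bra ST_0(z)=\omega(z)\prod_{y\in S}\phi(y,z)\bra S+\sum_{y\in S}\chi(y,z)\,\omega(y)\prod_{y'\in S\setminus y}\phi(y',y)\,\bra{(S\setminus y)\cup z}.
\]
\end{lemma}

\begin{proof}
Induct on $|S|$, using \eqref{eq:exchange} and the identity $\phi(y',z)\chi(y,z)+\chi(y',z)\chi(y,y')=\chi(y,z)\phi(y',y)$.
\end{proof}

\section{Bends for Cartan Types $B$ and $C$}\label{sec:B}

Define the double row operators
\[
\bA_j=T_0(x_j)T_0(\bar x_j),\qquad \bE(y)=T_0(\bar y)T_1(y),\qquad \bD_j=T_1(x_j)T_1(\bar x_j).
\]
Then $\ZB=\vac\bU_1\cdots\bU_r\ket\lambda$, where by \eqref{eq:exchange}
\[
\bU_j=A_j\bA_j+\sum_{y=x_j^{\pm1}}E_j(y)\bE(y)+D_j\bD_j,\qquad
E_j(x_j)=\phi(x_j,\bar x_j)C_j,\quad E_j(\bar x_j)=B_j+\chi(x_j,\bar x_j)C_j .
\]
The passage from $(B_j,C_j)$ to the two scalars $E_j(x_j^{\pm1})$ is invertible.

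Every $f\in\K[y,\bar y]$ is uniquely of the form $u(Y)+v(Y)\bar y$, where $Y=y+\bar y$ and $u,v\in\K[Y]$. Put $X_j=x_j+\bar x_j$, $u_j=u(X_j)$, $v_j=v(X_j)$ and $f_j(y)=u_j+v_j\bar y$. Then $f_j$ and $f$ agree at $x_j^{\pm1}$. The operator
\[
\bF_j=\sum_{y=x_j^{\pm1}}\frac{f(y)}{y-\bar y}\,\bE(y)
\]
is the operator $\bU_j$ for the bend weights
\begin{equation}\label{eq:flat}
A_j=D_j=0,\qquad B_j=-\frac{qu_j+v_jx_j}{x_j-q\bar x_j},\qquad C_j=\frac{u_j+v_j\bar x_j}{x_j-q\bar x_j}.
\end{equation}
A \emph{choice} on $I\subseteq\{1,\ldots,r\}$ is a tuple $\by=(y_i)_{i\in I}$ with $y_i\in\{x_i,\bar x_i\}$. Note that $\phi(y_i,\bar y_j)$ is symmetric in $i$ and $j$. Set
\[
\gamma(\by)=\prod_{i\in I}\frac{f(y_i)\,\omega(\bar y_i)}{y_i-\bar y_i}\prod_{\substack{i,j\in I\\ i<j}}\phi(y_i,\bar y_j),
\]
and define
\[
\bra{\Psi_k}=\sum_{\by}\gamma(\by)\bra{\by},\qquad
\bra{\Psi_k^{(i)}}=\omega(x_i)\omega(\bar x_i)\sum_{\by}\gamma(\by)\prod_{j\neq i}\phi(y_j,x_i)\phi(y_j,\bar x_i)\bra{\by}.
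\]
The first sum is over choices on $\{1,\ldots,k\}$, and the second over choices on $\{1,\ldots,k\}\setminus\{i\}$. If all columns are standard, Theorem~\ref{thm:BP} gives
\begin{equation}\label{eq:Psi}
\braket{\Psi_r|\lambda}=\Sigma_\lambda(c_f)/[\lambda]!.
\end{equation}
The next lemma, valid for columns of any types, underlies both our positive and our negative results.

\begin{lemma}[Defect relation]\label{le:defect}
For $1\leq k\leq r$,
\[
\bra{\Psi_k}=\bra{\Psi_{k-1}}\bF_k+\sum_{i<k}\delta_{ik}\bra{\Psi^{(i)}_{k-1}}\bD_k,\qquad
\delta_{ik}=(1-q)\,\frac{u_iv_k-u_kv_i}{X_k-X_i}.
\]
\end{lemma}

\begin{proof}
Expand $\bra{\Psi_{k-1}}\bF_k$ by Lemma~\ref{le:T0}. The first term in that lemma contributes $\bra{\Psi_k}$. In each remaining term, some $y_i$ is replaced by the pair $x_k,\bar x_k$. Fix $i$ and the $y_j$ with $j\neq i$. The coefficient of $\bra{(y_j)_{j\neq i}}\bD_k$ is the coefficient of $\bra{(y_j)_{j\neq i}}$ in $\bra{\Psi_{k-1}^{(i)}}$, multiplied by
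\[
\sum_{y=x_i^{\pm1}}\frac{f_i(y)}{y-\bar y}\sum_{z=x_k^{\pm1}}\frac{f_k(z)}{z-\bar z}\,\chi(y,\bar z).
\]
Since $(z-y)(\bar z-y)=y(X_i-X_k)$, the inner sum is $(1-q)f_k(\bar y)/(X_i-X_k)$. Moreover
\[
f_i(y)f_k(\bar y)-f_i(\bar y)f_k(y)=(u_iv_k-u_kv_i)(y-\bar y).
\]
So the double sum is $-\delta_{ik}$.
\end{proof}

\begin{corollary}\label{cor:linear}
If $f=u+v\bar y$ with $u,v\in\K$, then the bend weights \eqref{eq:flat} give $\ZB=\braket{\Psi_r|\lambda}$.
\end{corollary}

\section{General Methods for Arbitrary Bend Weights}\label{sec:methods}

From here through Section~\ref{sec:high} all columns are standard, so $\omega=1$. We write $[\,\cdot\,]_n$ for the $n$-particle part of a covector. Our aim in this section is the following reduction.

\begin{theorem}\label{thm:reduction}
Let $c\in\Bbbk(\bx)^\times$, and suppose that some bend weights give $\ZB=n_\lambda\Sigma_\lambda(c)$, with $n_\lambda\in\Bbbk^\times$, for all $\lambda\in\mu+\Lambda_r$. Then $c=\nu c_f$ for some $\nu\in\K$ and $f\in\K[y,\bar y]$. For any such $f$, the bends can be rescaled so that $\bU_j=A_j\bA_j+\bF_j+D_j\bD_j$ and, for $2\leq k\leq r$,
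\begin{align}
A_k\,[\vac\bU_1\cdots\bU_{k-1}]_k&=0,\label{eq:Acond}\\
D_k\,[\vac\bU_1\cdots\bU_{k-1}]_{k-2}&=\sum_{i<k}\delta_{ik}\bra{\Psi_{k-1}^{(i)}}.\label{eq:Dcond}
\end{align}
\end{theorem}

The proof needs two lemmas. Let $\mathcal V_k$ be the $\F$-span of the covectors $\bra S$ with $S\subseteq\{x_1^{\pm1},\ldots,x_k^{\pm1}\}$.

\begin{lemma}\label{le:basis}
The covectors $\bra S$ form a basis of $\mathcal V_k$. So do the words $\vac\mathbf M_1\cdots\mathbf M_k$ with $\mathbf M_j\in\{\bA_j,\bE(x_j),\bE(\bar x_j),\bD_j\}$. For a choice $\by$ on $\{1,\ldots,k\}$,
\begin{equation}\label{eq:leading}
\prod_{i<j}\phi(y_i,\bar y_j)\bra{\by}=\vac\bE(y_1)\cdots\bE(y_k)+(\text{words containing some }\bD_j).
\end{equation}
\end{lemma}

\begin{proof}
Sets $S$ of different sizes give covectors with disjoint supports. If $|S|=n$ and $\lambda\in\Lambda_n$ has distinct parts, Theorem~\ref{thm:BP} reads
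\begin{equation}\label{eq:waves}
\braket{S|\lambda}=\sum_{\by}y_1\cdots y_n\prod_{i<j}\phi(y_i,y_j)\,\by^\lambda,
\end{equation}
summed over the orderings $\by$ of $S$. Distinct tuples give distinct characters $\lambda\mapsto\by^\lambda$ of the monoid $\Lambda_n$. By Dedekind's lemma, these are linearly independent on every translate of $\Lambda_n$. This proves the first claim.

Now let $\bra S\in\mathcal V_{k-1}$ and $y=x_k^{\pm1}$, and apply Lemma~\ref{le:T0}:
\begin{itemize}
\item $\bra S\bD_k=\bra{S\cup\{x_k,\bar x_k\}}$;
\item $\bra S\bE(y)\equiv\prod_{s\in S}\phi(s,\bar y)\bra{S\cup y}$ modulo $\mathcal V_{k-1}\bD_k$;
\item $\bra S\bA_k$ is a nonzero multiple of $\bra S$, modulo covectors $\bra{S'}$ with $S'$ meeting $\{x_k,\bar x_k\}$.
\end{itemize}
These relations are triangular, and the other two claims follow by induction on $k$.
\end{proof}

In particular, a weighting of the $4^k$ possible left boundaries of $2k$ rows is determined by the covector it produces. Next we show that the constants $n_\lambda$ give no real freedom.

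\begin{lemma}[Rigidity]\label{le:rigid}
Let $\bra Z=\sum_{|S|=r}K_S\bra S\in\mathcal V_r$ and $c\neq0$. Suppose that $\braket{Z|\lambda}=n_\lambda\Sigma_\lambda(c)$, with $n_\lambda\in\Bbbk^\times$, for all $\lambda\in\mu+\Lambda_r$. Then $\kappa=c/\Delta$ is invariant under $S_r$, and for some $n\in\Bbbk^\times$,
\[
\bra Z=n\sum_{\by}\frac{\kappa(\by)}{\prod_i(y_i-\bar y_i)}\prod_{i<j}\phi(y_i,\bar y_j)\bra{\by},
\]
summed over choices on $\{1,\ldots,r\}$.
\end{lemma}

\begin{proof}
After enlarging $\mu$, we may assume that it has distinct parts. On $\mu+\Lambda_r$, write $\braket{Z|\lambda}=\sum\zeta_{\by}\by^\lambda$ using \eqref{eq:waves}, and write $\Sigma_\lambda(c)=\sum c_{\by}\by^\lambda$. Both sums run over $r$-tuples of distinct elements of $\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$. We have $c_{\by}=c(\by)$ if $\by$ lies in the $W$-orbit of $\bx$, and $c_{\by}=0$ otherwise.

Choose a $\Bbbk(\bx)$-linear map $\pi:\F\to\Bbbk(\bx)$ with $\pi(1)=1$, and put $p_{\by}=\pi(\zeta_{\by})$. Then $\sum p_{\by}\by^\lambda=n_\lambda\sum c_{\by}\by^\lambda$. Let a prime denote the substitution of new indeterminates $\bx'$ for $\bx$. Eliminating $n_\lambda$ between this identity and its primed copy gives
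\[
\sum_{\by,\bz}\bigl(p_{\by}c'_{\bz}-c_{\by}p'_{\bz}\bigr)\,\by^\lambda(\bz')^\lambda=0 .
\]
These characters are distinct, so every coefficient vanishes. Fix $\bz$ with $c_{\bz}\neq0$. Then $p_{\by}=nc_{\by}$ for all $\by$, where $n=p'_{\bz}/c'_{\bz}$. Taking $\by=\bz$ shows that $n\in\Bbbk(\bx)\cap\Bbbk(\bx')=\Bbbk$.

Hence $\braket{Z|\lambda}=n_\lambda\Sigma_\lambda(c)=n\Sigma_\lambda(c)$ on $\mu+\Lambda_r$. Some $\Sigma_\lambda(c)$ is nonzero there, so $n\neq0$, and Dedekind's lemma gives $\zeta_{\by}=nc_{\by}$. By \eqref{eq:waves}, $K_S=0$ if $S$ contains an inverse pair. Otherwise
\[
K_S\,y_1\cdots y_r\prod_{i<j}\phi(y_i,y_j)=n\,\kappa(\by)\Delta(\by)
\]
for every ordering $\by$ of $S$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{le:rigid} to $\bra Z=[\vac\bU_1\cdots\bU_r]_r$, and use \eqref{eq:leading} to compare coefficients of $\vac\bE(y_1)\cdots\bE(y_r)$. For every choice $\by$ we get
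\begin{equation}\label{eq:product}
\prod_jE_j(y_j)=n\,\kappa(\by)\Big/\prod_j(y_j-\bar y_j).
\end{equation}
Let $s\in W$ invert $x_1$, and put $\rho=s(\kappa)/\kappa$. By \eqref{eq:product}, the ratio $\kappa(\bar x_1,y_2,\ldots,y_r)/\kappa(x_1,y_2,\ldots,y_r)$ is the same for all choices of $y_2,\ldots,y_r$. Since $\kappa$ is symmetric, it follows that $\rho$ is fixed by the stabilizer of $x_1$ in $W$. By Galois theory, $\rho\in\K(x_1)=\K[x_1]$. As $\rho\,s(\rho)=1$, Hilbert's Theorem 90 gives $f\in\K[y]$ with $\rho=f(\bar x_1)/f(x_1)$. Then $\nu=\kappa/\prod_if(x_i)$ is fixed by $s$ and by $S_r$, so $\nu\in\K$ and $c=\nu c_f$.

Now take any $\nu$ and $f$ with $c=\nu c_f$. By \eqref{eq:product}, $E_j(y)=\varepsilon_jf(y)/(y-\bar y)$ for scalars $\varepsilon_j$ with product $n\nu$. Divide the weights of the $j$-th bend by $\varepsilon_j$. Then $\bU_j$ has the stated form, and
\[
[\vac\bU_1\cdots\bU_k]_k=\bra{\Psi_k}
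\]
holds for $k=r$. Suppose that it holds for some $k\geq2$. Expand the right side by Lemma~\ref{le:defect}, and sort the words of Lemma~\ref{le:basis} by their last letter. The letter $\bA_k$ gives \eqref{eq:Acond}, and $\bD_k$ gives \eqref{eq:Dcond}. Since $f(x_k)\neq0$, the letter $\bE(x_k)$ gives the displayed identity for $k-1$. Descending induction completes the proof.
\end{proof}

The defects $\delta_{ij}$ are symmetric in $i,j$ and are permuted transitively by $S_r$, so if one vanishes then all do.

\begin{lemma}\label{le:zero}
If $r\geq2$, $c_f\neq0$ and $\delta_{12}=0$, then $c_f\in\K c_g$ for some $g\in\K+\K\bar y$.
\end{lemma}

\begin{proof}
The projective points $(u_j:v_j)$ all coincide. The group $W$ permutes the pairs $(u_j,v_j)$, so the common point is $(g_0:g_1)$ with $g_0,g_1\in\K$. Write $(u_j,v_j)=h_j(g_0,g_1)$ and $g=g_0+g_1\bar y$. Then $W$ permutes the $h_j$, and $c_f=h_1\cdots h_r\,c_g$.
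\end{proof}

\section{Models of Rank at Most Three}\label{sec:low}

A factor $\nu$ can be absorbed into one bend. So by \eqref{eq:Psi}, $\nu c_f$ is realizable as soon as $\bra{\Psi_r}=[\vac\bU_1\cdots\bU_r]_r$ for some bend weights. In rank one we take $\bU_1=\bF_1$. In rank two, Lemma~\ref{le:defect} gives $\bra{\Psi_2}=\vac(\bF_1\bF_2+\delta_{12}\bA_1\bD_2)$, so we take $\bU_1=\bA_1+\bF_1$ and $\bU_2=\bF_2+\delta_{12}\bD_2$. Thus every $f$ is allowed when $r\leq2$.

Now let $r=3$. Let $\mathcal L$ be the $\K$-span of $y,1,\bar y,\bar y^2$. It consists of those $f$ for which $u=u^0+u'Y$ and $v=v^0+v'Y$ have degree at most one. For $f\in\mathcal L$, all the defects equal
\[
\delta=(1-q)(u^0v'-u'v^0).
\]

\begin{theorem}\label{thm:rank3}
Let $r=3$. Every nonzero $c_g$ with $g\in\K[y,\bar y]$ lies in $\K c_f$ for some $f\in\mathcal L$. If $f\in\mathcal L$ has $\delta\neq0$, then $c_f$ is realizable if and only if $f$ is a multiple of $y-q\bar y$ or of $1-q\bar y^2$.
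\end{theorem}

The two exceptional functions arise as eigenvectors. Define a linear operator on $\mathcal L$ by
\[
f^\sharp=(y-q\bar y)(u'+v'\bar y).
\]
We have $y-q\bar y=Y-(1+q)\bar y$ and $1-q\bar y^2=1+q-qY\bar y$. So the basis $1,\ \bar y,\ y-q\bar y,\ 1-q\bar y^2$ consists of eigenvectors, with eigenvalues $0,0,1,-q$.

\begin{lemma}\label{le:sharp}
For $f\in\mathcal L$,
\[
\bra{\Psi_2^{(1)}}+\bra{\Psi_2^{(2)}}=\vac\bF_1\bA_2+\sum_{y=x_2^{\pm1}}\frac{qf(y)+(1-q)f^\sharp(y)}{y-\bar y}\,\vac\bA_1\bE(y).
\]
\end{lemma}

\begin{proof}
Let $x=x_1^{\pm1}$ and $y=x_2^{\pm1}$, and note that $\vac\bA_1\bE(y)=\bra y$. Writing $\bA_2=T_0(y)T_0(\bar y)$ and using Lemma~\ref{le:T0}, we see that the coefficient of $\bra y$ in $\bra x\bA_2$ is $\chi(x,y)\phi(y,\bar y)$, while that of $\bra x$ is $\phi(x,y)\phi(x,\bar y)$. Also $\sum_xf_1(x)\chi(x,y)/(x-\bar x)=(1-q)f_1(y)/(X_2-X_1)$. Therefore
\[
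\vac\bF_1\bA_2=\bra{\Psi_2^{(2)}}+\sum_y\frac{(1-q)(y-q\bar y)}{X_2-X_1}\cdot\frac{f_1(y)}{y-\bar y}\bra y .
\]
On the other hand, expanding $\phi(y,x_1)\phi(y,\bar x_1)$ gives
\[
\bra{\Psi_2^{(1)}}=\sum_y\left(q+\frac{(1-q)(y-q\bar y)}{X_2-X_1}\right)\frac{f_2(y)}{y-\bar y}\bra y .
\]
Subtract, and use $f_2(y)-f_1(y)=(X_2-X_1)(u'+v'\bar y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
The element $X_1$ has degree $3$ over $\K$, and $\dim\mathcal L=4$. So the linear map
\[
\mathcal L\to\K(X_1),\qquad f\mapsto\frac{f(x_1)g(\bar x_1)-f(\bar x_1)g(x_1)}{x_1-\bar x_1},
\]
kills some $f\neq0$. Since $x_1$ has degree $6$ over $\K$, we have $f(x_1)\neq0$. The ratio $g(x_1)/f(x_1)$ is fixed by inversion, so $c_g/c_f\in\K$.

Suppose that $\delta\neq0$ and $c_f$ is realizable. Equation \eqref{eq:Dcond} for $k=3$ reads
\[
D_3\vac(A_1\bA_1\bF_2+A_2\bF_1\bA_2)=\delta\bigl(\bra{\Psi_2^{(1)}}+\bra{\Psi_2^{(2)}}\bigr).
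\]
By Lemmas~\ref{le:basis} and~\ref{le:sharp}, the pair $(f^\sharp(x_2),f^\sharp(\bar x_2))$ is proportional to $(f(x_2),f(\bar x_2))$. Writing $f^\sharp=u^\sharp(Y)+v^\sharp(Y)\bar y$, this says that $uv^\sharp-u^\sharp v$ vanishes at $X_2$. This polynomial has degree at most $2$ and $X_2$ has degree $3$ over $\K$, so it is zero. As $\delta\neq0$, the polynomials $u,v$ are coprime and one of them has degree one. Hence $(u^\sharp,v^\sharp)$ is a constant multiple of $(u,v)$, and it is nonzero because $(u',v')\neq(0,0)$. So $f$ is an eigenvector with nonzero eigenvalue. Since $1\neq-q$, it is a multiple of $y-q\bar y$ or of $1-q\bar y^2$.

Conversely, in these two cases $qf+(1-q)f^\sharp=\eta f$, with $\eta=1$ and $\eta=q^2$ respectively. Lemmas~\ref{le:defect} and~\ref{le:sharp} give
\[
\bra{\Psi_3}=\vac\bigl(\bF_1\bF_2\bF_3+\delta\,\bA_1\bD_2\bF_3+\delta\,\bF_1\bA_2\bD_3+\delta\eta\,\bA_1\bF_2\bD_3\bigr).
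\]
This is the three-particle part of $\vac(\eta\bA_1+\bF_1)(\bA_2+\bF_2+\delta\eta^{-1}\bD_2)(\bF_3+\delta\bD_3)$.
\end{proof}

For $f=1-q\bar y^2$ we get $\delta=q^3-q$ and $\delta\eta=q^5-q^3$, which are the constants in the rank three solution of \cite{BGS}. (There the bends are numbered from the bottom.)

\section{Models of Rank at Least Four}\label{sec:high}

In higher rank, the top four bends already force the defects to vanish.

\begin{theorem}\label{thm:rank4}
If $r\geq4$ and $c_f$ is realizable, then $\delta_{12}=0$.
\end{theorem}

\begin{proof}
Suppose that $\delta_{12}\neq0$, so that $\delta_{34}\neq0$ as well. Equation \eqref{eq:Dcond} for $k=2$ says $A_1D_2=\delta_{12}$, so $D_2\neq0$. Equation \eqref{eq:Acond} for $k=3$ says
\[
A_3\vac(D_1\bD_1\bF_2+D_2\bF_1\bD_2)=0,
\]
so $A_3=0$ by Lemma~\ref{le:basis}.

Now consider \eqref{eq:Dcond} for $k=4$. Since $A_3=0$, its left side involves only covectors $\bra S$ for which $S$ meets $\{x_3,\bar x_3\}$. The same is true of $\bra{\Psi_3^{(1)}}$ and $\bra{\Psi_3^{(2)}}$. But $\bra{x_1,x_2}$ has nonzero coefficient in $\bra{\Psi_3^{(3)}}$. Hence $\delta_{34}=0$, a contradiction.
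\end{proof}

\begin{proof}[Proof of the Main Theorem]
Sufficiency follows from Corollary~\ref{cor:linear}, equation \eqref{eq:Psi} and Section~\ref{sec:low}. For necessity, Theorem~\ref{thm:reduction} gives $c=\nu c_f$. When $r\geq3$, apply Theorem~\ref{thm:rank3} or~\ref{thm:rank4}, together with Lemma~\ref{le:zero}. The necessity arguments use realizability only through Theorem~\ref{thm:reduction}, so they need it only on $\mu+\Lambda_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
The function $f=(1-a\bar y)(1-b\bar y)$ has $u=1-ab$ and $v=abY-a-b$, so all defects equal $(1-q)ab(1-ab)$. If $ab=0$, Corollary~\ref{cor:linear} applies. Otherwise the defects are nonzero. Ranks $r\leq2$ are always allowed, Theorem~\ref{thm:rank4} excludes $r\geq4$, and Theorem~\ref{thm:rank3} allows $r=3$ exactly when $f=1-q\bar y^2$.
\end{proof}

\section{Solvable Models in Every Rank}\label{sec:solvable}

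Suppose that every bend has the weights $K(x)=(A,B,C,D)$, as a function of its upper spectral parameter $x$. We use the boundary relations of \cite{BGS} with constants of proportionality equal to one. The \emph{fish relation} is $K(x)R(x,\bar x)=K(\bar x)$. The \emph{caduceus relation} says that the four $R$-matrices carrying the rows $x_1,\bar x_1$ past $x_2,\bar x_2$ take $K(x_1)\otimes K(x_2)$ to $K(x_2)\otimes K(x_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:allrank}]
Column $0$ has type $(1,0,1,-b)$, so Proposition~\ref{prop:YBE} applies. The bend weights are \eqref{eq:flat} for $f=1-a\bar y$. They are a form of Cherednik's diagonal solution \cite{Che}, and the boundary relations can be checked as follows. Attach both sides of each relation to a standard lattice. By \eqref{eq:train} and Lemma~\ref{le:defect}, the sides with $R$-matrices produce $\bra{\Psi_1}$ and $\bra{\Psi_2}$. The other sides produce the same covectors with $x_1$ inverted, and with $x_1,x_2$ exchanged. These substitutions fix $\bra{\Psi_1}$ and $\bra{\Psi_2}$, so the relations hold by Lemma~\ref{le:basis}.

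Return to the lattice with the modified column. It has $\omega=1$ and $\Gamma_\lambda=1$, so Corollary~\ref{cor:linear} and Theorem~\ref{thm:BP} give
\begin{equation}\label{eq:modified}
\ZB=\frac1{[\lambda]!}\,\Sigma_\lambda\Bigl(\Delta\prod_{i=1}^r(1-a\bar x_i)\prod_{i:\,\lambda_i>0}(1-b\bar x_i)\Bigr).
\end{equation}
We use the known normalization $P_{(0,\ldots,0)}=1$ \cite{Mac,Ven}. It says that in rank $m$,
\begin{equation}\label{eq:poincare}
\sum_ww\Bigl(\Delta\prod_{i=1}^m(1-a\bar x_i)(1-b\bar x_i)\Bigr)=(ab;q)_m\,[m]!.
\end{equation}
Let $m=m_0$, and in \eqref{eq:modified} sum first over the signed permutations of the last $m$ variables. The product of all factors that involve one of the first $r-m$ variables is invariant under this subgroup. The remaining factors sum to $[m]!$, by \eqref{eq:poincare} with $b=0$. In the numerator of \eqref{eq:HL}, the invariant product is the same and the remaining factors sum to $(ab;q)_m[m]!$. So \eqref{eq:modified} equals \eqref{eq:HL}.
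\end{proof}

The Koornwinder polynomials have a Hall--Littlewood limit with four boundary parameters $t_0,\ldots,t_3$. For generic parameters, Venkateswaran \cite{Ven} showed that it is
\[
K_\lambda=\frac{\Sigma_\lambda\Bigl(\Delta\prod_{i}(1-t_0\bar x_i)(1-t_1\bar x_i)\prod_{i:\,\lambda_i>0}(1-t_2\bar x_i)(1-t_3\bar x_i)\Bigr)}{[\lambda]!\,(t_0t_1;q)_{m_0}\,(t_0t_1t_2t_3q^{2m_0};q)_{m_1}}.
\]
We have set her two auxiliary parameters equal to $t_0$ and $t_1$. As noted in \cite{WZJ}, four bonus columns beside the bends do not produce $K_\lambda$. One bonus column does, if it is placed to the right of column $0$.

\begin{theorem}\label{thm:four}
Use the bend weights of Theorem~\ref{thm:allrank} with $a=t_0$, and give column $0$ the type $(1,-t_1,1,-t_2)$. Between columns $0$ and $1$, insert a column of type $(0,1,1,-t_3)$ that is empty at both ends. This model is solvable, and in every rank
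\[
\ZB=(t_0t_1;q)_{m_0}\,(t_1t_2;q)_{m_0}\,(t_0t_1t_2t_3q^{2m_0};q)_{m_1}\,K_\lambda .
\]
\end{theorem}

\begin{proof}
The Yang--Baxter, fish and caduceus relations hold as before. Apply Corollary~\ref{cor:linear} and Theorem~\ref{thm:BP}, with $\omega(z)=z(1-t_1z)$ and $\Gamma_\lambda=(t_1t_2;q)_{m_0}$. The bracket in Theorem~\ref{thm:BP} is $y_i^2$ if $\lambda_i=0$, and $y_i^{\lambda_i+2}(1-t_2\bar y_i)(1-t_3\bar y_i)$ if $\lambda_i>0$. It is multiplied by
\[
\frac{f(y_i)\,\omega(\bar y_i)}{y_i-\bar y_i}=\bar y_i^{\,2}\,\frac{(1-t_0\bar y_i)(1-t_1\bar y_i)}{1-\bar y_i^{\,2}}.
\]
So $\ZB$ is $\Gamma_\lambda/[\lambda]!$ times the numerator of $K_\lambda$.
\end{proof}

\section{Bends with Internal States}\label{sec:states}

We return to standard columns and to type $C$. The \emph{height} of a bend in a state is the number of empty bends above it, minus the number of doubly occupied bends above it. The solutions of \cite{BGS} extend to every rank, with monomial weights, once a bend may depend on its height.

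\begin{proposition}\label{prop:height}
Give the $j$-th bend, when it has height $h$, the weights
\[
A_j=q^{2h},\qquad B_j=q^{2h+1}x_j,\qquad C_j=q^{2h}\bar x_j,\qquad D_j=q^{2h+1}-q.
\]
Then $\ZB=\Sigma_\lambda(c_{1-q\bar y^2})/[\lambda]!$ for all $r$ and $\lambda$.
\end{proposition}

\begin{proof}
Let $a^2=q$. For $f=1+a\bar y$, the weights \eqref{eq:flat} are $C=1/(x-a)$ and $B=-ax/(x-a)$. Following the idea of \cite{WZJ}, insert a bonus column between these bends and column $0$. We take it to be of type $(1,-a,0,1)$ and empty at both ends. Then $\omega(\bar y)=1-a\bar y$, so by Corollary~\ref{cor:linear} and Theorem~\ref{thm:BP} this model has the stated partition function.

Now merge each bend with the two adjacent vertices of the bonus column. The vertical label above a merged bend is its height $h$. With $Q=q^h$, the merged weights are
\begin{align*}
A'&=C\,axQ(1-aq\bar xQ)+B\,(1-axQ)\,a\bar xQ=aQ(1+qQ),\\
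B'&=C\,axQ(1-qQ)+B\,(1-axQ)\,Q=qxQ^2,\\
C'&=C\,Q(1-a\bar xQ)+B\,(1-Q)\,a\bar xQ/q=\bar xQ^2,\\
D'&=C\,Q(1-Q)+B\,(1-Q)\,Q/q=Q(Q-1)/a .
\end{align*}
A state has as many steps from height $h$ to $h+1$ as from $h+1$ to $h$. So only the product of $A'$ at height $h$ and $D'$ at height $h+1$ matters. It is $q^{2h}(q^{2h+3}-q)$, as in the statement. Finally, the stated weights vanish on states with a negative height, because $D_j=0$ at $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
In a state of nonzero weight, the heights lie between $0$ and $\lfloor r/2\rfloor$. Taking them as internal states proves the last assertion.

Consider any boundary as in the theorem. Call a word in $A,C,D$ \emph{balanced} if it has equally many letters $A$ and $D$. By Lemmas~\ref{le:rigid} and~\ref{le:basis}, the value $\ell M_1\cdots M_r\ell'$ of a balanced word of length $r$ is a fixed nonzero multiple of its weight in Proposition~\ref{prop:height}. After rescaling $\ell$ and the $C_j$, the value of a balanced word $w$ is therefore the coefficient of $e_0$ in $e_0w$, where
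\[
e_hA=q^{2h}e_{h+1},\qquad e_hC=q^{2h}e_h,\qquad e_hD=(q^{2h+1}-q)e_{h-1}\qquad(h\geq0).
\]
The numbers $\tau_h=q^3-q^{1-2h}$ are distinct, and
\begin{equation}\label{eq:probe}
e_h(AD-\tau CC)=q^{4h}(\tau_h-\tau)\,e_h .
\end{equation}

\emph{The general bound.} We use a rank argument of the kind familiar from algebraic branching programs \cite{Nis}, taking care to evaluate only balanced words. Let $k=\lceil\log_2r\rceil$ and $N=\lceil r/(3k+3)\rceil$. We may assume that $r>6k+6$, and then $Nk\leq r\leq2^k$. Divide the bends into consecutive segments numbered $0,\ldots,k$, each of length at least $3(N-1)$.

For $0\leq h,h'<N$, let $G(h,h')$ be the product of the factors $AD-\tau_gCC$ with $0\leq g<N$ and $g\neq h$, followed by $A^{h'-h}$ or $D^{h-h'}$, and then by enough letters $C$ to fill a segment. By \eqref{eq:probe}, it sends $e_h$ to a nonzero multiple of $e_{h'}$ and kills the other $e_g$ with $g<N$. The product
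\[
G(0,h_1')\,G(h_1,h_2')\cdots G(h_{k-1},h_k')\,G(h_k,0)
\]
is a combination of balanced words when $\sum h_i=\sum h'_i$. In that case, its value is nonzero exactly when $h_i=h_i'$ for all $i$.

For each $i$, one of $h_i,h_i'$ belongs to an even segment and the other to an odd segment. Call them $\xi_i$ and $\eta_i$ respectively. The balance condition becomes $\sum(-1)^i\xi_i=\sum(-1)^i\eta_i$. The alternating sum takes at most $Nk$ values, so it is constant on a set $\Omega$ of at least $N^k/(Nk)$ tuples. The matrix of values indexed by $(\xi,\eta)\in\Omega\times\Omega$ is diagonal and invertible. Summing over the internal states at the $k$ junctions writes it as a sum of $d^k$ matrices of rank at most one. Hence $d^k\geq N^k/(Nk)\geq(N/2)^k$, and $d\geq r/(6k+6)$.

\emph{The bound for invertible $C_j$.} Let $k=\lfloor r/4\rfloor$. Divide the bends into the first $k$, then $k$ consecutive pairs, and then the remaining $r-3k\geq k$. Let $P_i$ and $H_i$ be the matrices of the words $AD$ and $CC$ on the $i$-th pair. Each $H_i$ is invertible.

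Fix $0\leq h\leq k$. Let $\ell_h$ be $\ell$ times the matrix of $A^hC^{k-h}$ on the first group. Let $\ell'_h$ be the matrix of $D^hC^{r-3k-h}$ on the last group, times $\ell'$. Define spaces of row vectors by
\[
V_0=\F\ell_h,\qquad V_i=V_{i-1}H_i+V_{i-1}P_i .
\]
The column vector $H_{i+1}\cdots H_k\ell_h'$ pairs nontrivially with $\ell_hH_1\cdots H_i\in V_i$. By \eqref{eq:probe}, it annihilates $V_{i-1}(P_i-\tau_hH_i)$. So $\dim V_i>\dim V_{i-1}$ whenever $P_i-\tau_hH_i$ is invertible. The dimensions never decrease and lie between $1$ and $d$. Hence $P_i-\tau_hH_i$ is singular for at least $k-d+1$ values of $i$.

For fixed $i$, the polynomial $\det(P_i-\tau H_i)$ has degree $d$, so it vanishes at no more than $d$ of the $\tau_h$. Counting pairs $(h,i)$ gives $(k+1)(k-d+1)\leq kd$. Therefore
\[
d\geq\frac{(k+1)^2}{2k+1}>\frac{k+1}2>\frac r8 .\qedhere
\]
\end{proof}

\end{document}
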